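\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lap}{(-\Delta_p)^s}
\DeclareMathOperator{\dist}{dist}

\title[Location and rate of concentration]{Location and rate of concentration for nonlocal problems at nearly critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where and how fast the ground states of $\Lap u=u^{q-1}$ blow up as $q$ increases to $p^*=Np/(N-ps)$, for all $p>1$, $s\in(0,1)$, $N>ps$ and every bounded open set $\Omega$. We construct a Robin function for the fractional $p$-Laplacian and show that concentration takes place at one of its global minimum points, which is interior if $\Omega$ is Lipschitz. We also obtain the blow-up rate, the convergence to the Green function and the expansion of the energy up to $o(p^*-q)$. No uniqueness or nondegeneracy of the Sobolev extremals is required.
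\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,1)$, $p>1$, $N>ps$, and let $\Omega\subset\R^N$ be a nonempty bounded open set. With $p^*=Np/(N-ps)$ and $q=p^*-\eps>p$, we study the problem
\begin{equation}\label{prob}
\begin{cases}
\Lap u=u^{q-1},\quad u\ge0&\text{in }\Omega,\\
u=0&\text{in }\Omega^c,
\end{cases}
\end{equation}
as $\eps\downarrow0$. Writing $Du(x,y)=u(x)-u(y)$, $J(t)=|t|^{p-2}t$ and $d\mu=|x-y|^{-N-ps}dx\,dy$, the operator and the energy are
\[
\langle\Lap u,\varphi\rangle=\iint J(Du)\,D\varphi\,d\mu,\qquad [u]^p=\iint|Du|^p\,d\mu .
\]
As in \cite{MS}, solutions and test functions are taken in
\[
W^{s,p}_0(\Omega)=\{u\in L^{p^*}(\R^N):\ [u]<\infty,\ u=0\text{ a.e. in }\Omega^c\}.
\]
A \emph{ground state} $u_\eps$ is a nontrivial solution of least energy.

For the Laplacian, the behaviour of $u_\eps$ was found in balls by Atkinson--Peletier \cite{AP} and Brezis--Peletier \cite{BP}, and in smooth domains by Han \cite{H} and Rey \cite{R}. The quantity $\eps|u_\eps|_\infty^2$ has a positive limit, and $u_\eps$ concentrates at a critical point of the Robin function. This point is in fact a minimum point \cite{FW}. For irregular domains see \cite{FGM}, and for related problems involving the $p$-Laplacian see \cite{F}.

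In the fractional case with $p=2$, concentration was proved in \cite{PPS}, and finer blow-up results were obtained in \cite{CKL,CK}. De Marchis, Ianni and Salda\~na \cite{DIS} have recently established the full analogue of the Han--Rey theorem for \eqref{prob}, when $p=2$ and $\Omega$ is smooth, by means of Pohozaev identities for the Green function.

For $p\neq2$, Mosconi and Squassina \cite{MS} proved that ground states concentrate at a single point $\bar x\in\overline\Omega$. They excluded $\bar x\in\partial\Omega$ for $p=2$ and $C^{1,1}$ domains. To our knowledge, for $p\ne2$ the position of $\bar x$, the rate of blow-up and the exclusion of the boundary have all remained open, even in smooth domains. There is no representation formula in this case, and the Sobolev extremals are not known to be explicit, unique or nondegenerate. We answer the three questions in the whole range of parameters.

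To state the results, set
\[
p'=\frac p{p-1},\qquad \beta=\frac{N-ps}{p-1},\qquad \Gamma(x)=\gamma|x|^{-\beta},\qquad \Gamma_\xi=\Gamma(\cdot-\xi),
\]
where $\gamma>0$ is such that $\Lap\Gamma=\delta_0$ (see Section \ref{sources}). For measurable $w,v$, let
\[
\cB(w,v)=\iint b(Dw,Dv)\,d\mu,\qquad b(t,r)=|r|^p-|t|^p-pJ(t)(r-t)\ge0 .
\]
We define the \emph{Robin function} of $\Omega$ at $\xi\in\overline\Omega$ as the renormalized energy
\begin{equation}\label{robin}
\cR(\xi)=\frac1{p-1}\inf\big\{\cB(\Gamma_\xi,v):\ 0\le v\le\Gamma_\xi,\ v=0\text{ a.e. in }\Omega^c\big\}.
\end{equation}
When $\cR(\xi)<\infty$ there is a unique minimizer $G_\xi$, the \emph{Green function}. Theorem \ref{green} below justifies both names.

Let $\cS$ be the best constant in $\cS|u|_{p^*}^p\le[u]^p$, and let $E=\cS^{N/ps}$. We denote by $\cU$ the set of positive, radially nonincreasing extremals, normalized by $\Lap U=U^{p^*-1}$ and $|U|_\infty=1$. For $U\in\cU$ we put
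\[
a(U)=\int U^{p^*-1}dx,\qquad \sigma(U)=\log a(U)+\frac1E\int U^{p^*}\log U\,dx .
\]

\begin{theorem}[Ground states]\label{main}
Let $\Omega$ be any nonempty bounded open set. Then $\cR_*=\inf_{\overline\Omega}\cR\in(0,\infty)$ and $\sigma_*=\inf_\cU\sigma\in\R$ are attained. As $\eps\downarrow0$, the ground states satisfy
\begin{gather}
\frac{[u_\eps]^p}{E}=1+\frac{p-1}{p^*-p}\,\eps\Big(\log\frac{p^*\cR_*}{E\eps}+1+p'\sigma_*\Big)+o(\eps),\label{energy}\\
\frac1\eps\Big(\int u_\eps^{q-1}dx\Big)^{p'}\to\frac{E}{p^*\cR_*}.\label{mass}
\end{gather}
Every sequence $\eps_n\downarrow0$ has a subsequence for which there are $\bar x\in\overline\Omega$ and $U\in\cU$ with
\[
\cR(\bar x)=\cR_*,\qquad\sigma(U)=\sigma_*,
\]
such that $u_n=u_{\eps_n}$ has the following properties:
\begin{enumerate}
\item $u_n^{p^*}$ and $\int|Du_n(\cdot,y)|^p|\cdot-y|^{-N-ps}dy$ converge to $E\delta_{\bar x}$ as measures;
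\item $\eps_n|u_n|_\infty^{p'}\to p^*a(U)^{p'}\cR(\bar x)/E$;
\item $\eps_n^{-1/p}u_n\to\big(E/(p^*\cR_*)\big)^{1/p}G_{\bar x}$ a.e. and in $L^r(\Omega)$ for $0<r<N/\beta$;
\item $|u_n|_\infty^{-1}u_n(x_n+\lambda_n\,\cdot)\to U$ in $W^{s,p}_0(\R^N)$ for some $x_n\to\bar x$ and $\lambda_n\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Inner concentration]\label{inner}
If $\int_{\Omega^c}|x-\xi|^{-N-\beta}dx=\infty$ for all $\xi\in\partial\Omega$, then $\bar x\in\Omega$. If $|B_r(\xi)\setminus\Omega|\ge\vartheta r^N$ for all $\xi\in\partial\Omega$ and $r>0$, which holds with some $\vartheta>0$ in every Lipschitz domain, then
\[
\dist(\bar x,\partial\Omega)\ge c(N,s,p)\,\vartheta^{1/\beta}\,r_\Omega,
\]
where $r_\Omega$ is the inradius of $\Omega$.
\end{theorem}

The next theorem shows that, inside $\Omega$, the function $\cR$ is the value at the pole of the regular part of the Green function. For the local $p$-Laplacian, the study of this regular part goes back to Kichenassamy and V\'eron \cite{KV}.

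\begin{theorem}[Green and Robin functions]\label{green}
For $\xi\in\overline\Omega$ we have
\begin{equation}\label{bounds}
c(N,s,p)\int_{\Omega^c}\frac{dx}{|x-\xi|^{N+\beta}}\le\cR(\xi)\le\gamma\dist(\xi,\Omega^c)^{-\beta},
\end{equation}
and if $\cR(\xi)<\infty$ the infimum in \eqref{robin} is attained by a unique $G_\xi$. If $\xi\in\Omega$, then $\Lap G_\xi=\delta_\xi$ in the sense of distributions in $\Omega$, and for some $C,\tau>0$
\begin{equation}\label{regpart}
|\Gamma_\xi(x)-G_\xi(x)-\cR(\xi)|\le C|x-\xi|^\tau\qquad\text{for a.e. }x.
\end{equation}
\end{theorem}

For $p=2$ the set $\cU$ has a single element, and (2) is the rate found in \cite{DIS}, now without any regularity of $\Omega$. We also obtain the following.

\begin{theorem}[Annuli]\label{annuli}
If $p=2$ and $\Omega=\{r_1<|x|<r_2\}$ with $r_1>0$, then $\sqrt{r_1r_2}\le|\bar x|<r_2$.
\end{theorem}

In particular $|\bar x|$ is strictly larger than the harmonic mean of $r_1$ and $r_2$. This corrects the location stated in Theorem 1.4 of the arXiv version of \cite{MS}.

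Let us describe the method. We regard $u_\eps^{q-1}$ as a source and compare its potential in $\Omega$ with its potential in $\R^N$. The sharp Sobolev inequality is applied to the second potential, and this takes the place of the usual expansion around a bubble. The difference between the two energies is the integral of a nonnegative function, so Fatou's lemma bounds it from below in terms of $\cR$. The matching upper bound is the main step. It follows from a lattice inequality and holds even when the pole lies on $\partial\Omega$.

Two limitations should be noted. Since uniqueness in $\cU$ is not known for $p\ne2$, the constant in (2) might depend on the subsequence, whereas those in \eqref{energy}, \eqref{mass} and (3) do not. Also, we do not treat the non-minimal low energy solutions covered in \cite{DIS} for $p=2$.

\medskip
\noindent\emph{Structure of the paper.} Section 2 collects the preliminary facts on potentials. Section 3 deals with the Robin function and proves Theorem \ref{green}. Theorems \ref{main} and \ref{inner} are proved in Section 4, and Theorem \ref{annuli} in Section 5.

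\section{Preliminaries}

\subsection{Notation}
We write $\cD=W^{s,p}_0(\R^N)$, and $|\cdot|_r$ for the norm of $L^r(\R^N)$, also when $r<1$. Balls $B_r$ are centered at the origin. We shall often use
\[
\beta(p-1)+ps=N,\qquad \beta p+ps=N+\beta,\qquad N/\beta=p^*/p'<p^*-1 .
\]
The function $b$ is $p$-homogeneous, strictly convex in its second variable, and positive off the diagonal. By Young's inequality,
\begin{equation}\label{young}
|r|^p\le2b(t,r)+C|t|^p .
\end{equation}
Any two functions $w,\phi$ satisfy the lattice inequality
\begin{equation}\label{lattice}
|D(w\wedge\phi)|^p+|D(w\vee\phi)|^p\le|Dw|^p+|D\phi|^p .
\end{equation}
Indeed, the two differences on the left lie between $Dw$ and $D\phi$, and their sum is $Dw+D\phi$. Finally, if $\Phi$ is Lipschitz and nondecreasing and $\Psi'=(\Phi')^{1/p}$, H\"older's inequality gives
\begin{equation}\label{chain}
J(Du)\,D\Phi(u)\ge|D\Psi(u)|^p .
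\end{equation}

\subsection{Functional analytic framework}
We rely on two known results.

\begin{proposition}[\cite{BMS}]\label{bms}
The constant $\cS$ is attained in $\cD$. Up to sign and translation, every extremal $U$ is bounded, positive and radially nonincreasing, and $|x|^\beta U(x)$ has a finite positive limit as $|x|\to\infty$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.4]{BLS} for $p\ge2$, \cite[Theorem 1.2]{GL} for $p<2$}]\label{holder}
Let $u\in\cD$ and $f$ be bounded, with $\Lap u=f$ in $\R^N$, and let $0<\kappa<\min\{1,ps/(p-1)\}$. Then for every ball $B=B_R(x_0)$
\[
\big(R^\kappa[u]_{C^\kappa(B_{R/16}(x_0))}\big)^{p-1}\le C\Big(\sup_B|u|^{p-1}+R^{ps}\int_{B^c}\frac{|u(y)|^{p-1}\,dy}{|y-x_0|^{N+ps}}+R^{ps}\sup_B|f|\Big),
\]
with $C=C(N,s,p,\kappa)$.
\end{proposition}

Thus $\cU\neq\emptyset$, and $[U]^p=|U|_{p^*}^{p^*}=E$ for $U\in\cU$. The numbers $a(U)$ and $\sigma(U)$ are finite. Jensen's inequality for the measure $E^{-1}U^{p^*}dx$ gives $\sigma(U)\ge\log E$.

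Ground states are multiples of the nonnegative minimizers of $\cS_q=\inf[u]^p/|u|_q^p$ on $W^{s,p}_0(\Omega)$, see \cite[Section 2.2]{MS}. Hence
\[
E_\eps:=[u_\eps]^p=|u_\eps|_q^q=\cS_q^{q/(q-p)} .
\]

\begin{lemma}\label{apriori}
A solution $u$ of \eqref{prob} is bounded, and for every $t>0$
\begin{equation}\label{power}
|u|_r^{t+p-1}\le C_t\int u^{q-1+t}dx,\qquad r=(t+p-1)p^*/p .
\end{equation}
If $|u|_\infty=1$, then $|\{u>k\}|\ge c_k>0$ for every $k\in(0,1)$. The constants do not depend on $\Omega$ or $q$.
\end{lemma}

\begin{proof}
Test with $\Phi_j(u)$, where $\Phi_j(0)=0$ and $\Phi_j'(u)=\min\{j,tu^{t-1}\}$. Then \eqref{chain}, the Sobolev inequality and monotone convergence give \eqref{power}. Iterating from $t_0=1$, with $t_{j+1}-1=\frac{p^*}p(t_j-1)+\eps$, we find $u\in L^r$ for all $r<\infty$.

Now let $g=u^{q-1}$, $N/ps<r\le\infty$ and $A_k=|\{u>k\}|$. Testing with $(u-k)_+$ gives, for $l>k$,
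\[
(l-k)A_l^{1/p^*}\le C|g|_r^{\frac1{p-1}}A_k^{1/p^*+\nu},\qquad \nu=\frac{ps/N-1/r}{p-1}>0 .
\]
Stampacchia's iteration yields $|u|_\infty\le k+C|g|_r^{1/(p-1)}A_k^\nu$. Thus $u$ is bounded, and the choice $r=\infty$ proves the last assertion.
\end{proof}

By a \emph{source} we mean a nonnegative $f\in L^1\cap L^{(p^*)'}$. Its potentials $w_f\in\cD$ and $v_f\in W^{s,p}_0(\Omega)$ are the solutions of $\Lap u=f$ in $\R^N$ and in $\Omega$, respectively. Both are nonnegative. Let $L=\operatorname{ess\,sup}_{\Omega^c}w_f$. Testing the difference of the two equations with $(v_f-w_f)_+$ and with $(w_f-v_f-L)_+$, we get
\begin{equation}\label{comp}
0\le w_f-v_f\le L .
\end{equation}
The energy lost by confining the potential to $\Omega$ is
\[
\cL(f)=[w_f]^p-[v_f]^p=\int f\,(w_f-v_f)\,dx .
\]
It satisfies $\cL(mf)=m^{p'}\cL(f)$. For $v\in\cD$, the equation of $w_f$ gives
\begin{equation}\label{breg}
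\cB(w_f,v)=[v]^p-[w_f]^p+p\int f\,(w_f-v)\,dx .
\end{equation}
Since $v_f$ minimizes $[v]^p-p\int fv$ on $W^{s,p}_0(\Omega)$, it follows that
\begin{equation}\label{min}
(p-1)\cL(f)=\cB(w_f,v_f)=\min_{v\in W^{s,p}_0(\Omega)}\cB(w_f,v).
\end{equation}

\subsection{Concentrating sources}\label{sources}
The following lemma uses the truncation method for $L^1$ data of \cite{BG}; see \cite{KMS} for the nonlocal theory.

\begin{lemma}\label{compact}
Let $f_n$ be sources with $|f_n|_1=1$, and let $z_n=w_{f_n}$ or $z_n=v_{f_n}$. Along a subsequence, $z_n\to z$ a.e. and in $L^r_{\rm loc}$ for $0<r<N/\beta$. Moreover $|\{z>k\}|\le Ck^{-N/\beta}$ for $k>0$, and
\[
\iint J(Dz_n)D\varphi\,d\mu\to\iint J(Dz)D\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
\]
\end{lemma}

\begin{proof}
Testing with $z_n\wedge k$ gives $[z_n\wedge k]^p\le k$, whence $|\{z_n\ge k\}|\le Ck^{-N/\beta}$. Local compactness of the truncations and a diagonal argument give a.e. convergence. Vitali's theorem then gives convergence in $L^r\big((1+|x|)^{-N-ps}dx\big)$ for $0<r<N/\beta$.

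Choose $\eta>0$ with $r=(1+\eta)(p-1)<N/\beta$, and put $\rho_n=(1+z_n(x)+z_n(y))^{r/p}$. Testing with $1-(1+z_n)^{-\eta}$ shows that $J(Dz_n)/\rho_n$ is bounded in $L^{p'}(\mu)$. It therefore converges weakly to its a.e. limit. On the other hand,
\[
|\rho_nD\varphi|^p\le C\big(1+z_n(x)^r+z_n(y)^r\big)|D\varphi|^p,\qquad \int\frac{|D\varphi|^p\,dy}{|x-y|^{N+ps}}\le\frac{C}{(1+|x|)^{N+ps}} .
\]
By generalized dominated convergence, $\rho_nD\varphi$ converges strongly in $L^p(\mu)$. The conclusion follows.
\end{proof}

Given $U\in\cU$ and $\lambda>0$, define
\[
f_\lambda=a(U)^{-1}\lambda^{-N}U(\cdot/\lambda)^{p^*-1},\qquad w_\lambda=w_{f_\lambda}=a(U)^{-\frac1{p-1}}\lambda^{-\beta}U(\cdot/\lambda).
\]
Then $|f_\lambda|_1=1$ and $f_\lambda\rightharpoonup\delta_0$ as $\lambda\downarrow0$. By Proposition \ref{bms}, $w_\lambda\to\gamma|x|^{-\beta}$ pointwise for some $\gamma>0$. Lemma \ref{compact} shows that $\Lap(\gamma|x|^{-\beta})=\delta_0$, so by homogeneity $\gamma$ does not depend on $U$. Since $\beta(p^*-1)>N$, we have, for $x\ne0$,
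\begin{equation}\label{model}
w_\lambda\le C_0\Gamma,\qquad f_\lambda\le C|x|^{-N},\qquad w_\lambda(x)\to\Gamma(x),\qquad f_\lambda(x)\to0 .
\end{equation}

\begin{lemma}\label{liminf}
Let $f_n$ be sources with $|f_n|_1=1$ and $|f_n-f_{\lambda_n}(\cdot-x_n)|_1\to0$, where $\lambda_n\to0$ and $x_n\to\xi\in\overline\Omega$. Then $\liminf\cL(f_n)\ge\cR(\xi)$. More precisely, along a subsequence $v_{f_n}$ converges a.e. to a function $v$ which is admissible in \eqref{robin} and satisfies $\cB(\Gamma_\xi,v)\le(p-1)\liminf\cL(f_n)$.
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the lower limit and along which $w_n=w_{f_n}\to w$ and $v_{f_n}\to v$ a.e. Let $\hat w_n=w_{\lambda_n}(\cdot-x_n)$, so that $\hat w_n\to\Gamma_\xi$ a.e. The two equations give
\[
\iint\big(J(Dw_n)-J(D\hat w_n)\big)\,D\arctan(w_n-\hat w_n)\,d\mu\le\frac\pi2\,|f_n-f_{\lambda_n}(\cdot-x_n)|_1\to0 .
\]
The integrand is nonnegative, so Fatou's lemma shows that $w-\Gamma_\xi$ is constant. Both functions are nonnegative and have superlevel sets of finite measure, hence $w=\Gamma_\xi$. Now $v$ is admissible by \eqref{comp}, and Fatou's lemma in \eqref{min} gives the inequality.
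\end{proof}

\section{The Robin function}

\begin{lemma}\label{hardy}
Let $0\le v\le\Gamma$, $\delta>0$ and $X=\{(1+\delta)v<\Gamma\}$. Then
\[
\int_X|x|^{-N-\beta}dx\le C_\delta\,\cB(\Gamma,v).
\]
\end{lemma}

\begin{proof}
Put $\eta=\delta/(1+\delta)$ and choose $K\ge2$ with $K^{-\beta}\le\eta/2$. If $x\in X$ and $|y|\ge K|x|$, then
\[
D\Gamma-Dv\ge\eta\Gamma(x)-\Gamma(y)\ge\tfrac\eta2\Gamma(x),\qquad|D\Gamma|,\,|Dv|\le\Gamma(x).
\]
By homogeneity and compactness, $b(D\Gamma,Dv)\ge c_\delta\Gamma(x)^p$. It remains to integrate in $y$ and then in $x$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{limit}
For every $U\in\cU$ and $\xi\in\overline\Omega$, we have $\cL(f_\lambda(\cdot-\xi))\to\cR(\xi)$ as $\lambda\downarrow0$.
\end{proposition}

\begin{proof}
We may take $\xi=0$. By Lemma \ref{liminf}, it is enough to show that
\begin{equation}\label{goal}
(p-1)\limsup_{\lambda\downarrow0}\cL(f_\lambda)\le(1+2\delta)^p\,\cB(\Gamma,v)
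\end{equation}
for every $\delta>0$ and every admissible $v$ with $\cB(\Gamma,v)<\infty$. Let $X$ be as in Lemma \ref{hardy}, so that $\int_X|x|^{-N-\beta}dx<\infty$.

\smallskip\noindent\emph{Step 1: a competitor.} The ratio $w_1/\Gamma$ is bounded and tends to $1$ at infinity. Hence there is a Lipschitz function $\chi$, equal to $1+2\delta$ outside a ball, with $\chi\Gamma\ge(1+\delta)w_1$. Set
\[
\phi_\lambda=\chi(\cdot/\lambda)\,v,\qquad z_\lambda=(w_\lambda-\phi_\lambda)_+,\qquad Z_\lambda=|D\phi_\lambda|^p-|D(\phi_\lambda+z_\lambda)|^p .
\]
Outside $X$ we have $\phi_\lambda\ge w_\lambda$. Therefore $z_\lambda$ vanishes outside $X$, and $z_\lambda\le C_0\Gamma$. The competitor is $w_\lambda-z_\lambda=w_\lambda\wedge\phi_\lambda$, which vanishes a.e. in $\Omega^c$. By \eqref{lattice},
\begin{equation}\label{lat2}
|D(w_\lambda-z_\lambda)|^p-|Dw_\lambda|^p\le Z_\lambda .
\end{equation}

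\smallskip\noindent\emph{Step 2: $Z_\lambda$ is bounded above by a fixed function in $L^1(\mu)$.} The function $Z_\lambda$ is symmetric and vanishes when $x,y\notin X$. Up to exchanging $x$ and $y$, there are two cases.

Suppose $x\in X$ and $|y|\ge|x|/2$, and let $\omega=\min\{1,|x-y|/|x|\}$. Then $|D\Gamma|\le C\Gamma(x)\omega$. Also $|D\chi(\cdot/\lambda)|\le C\omega$ uniformly in $\lambda$, because this difference vanishes unless $|x|\le C\lambda$. By \eqref{young},
\[
Z_\lambda\le|D\phi_\lambda|^p\le C|Dv|^p+C\Gamma(x)^p\omega^p\le C\,b(D\Gamma,Dv)+C\Gamma(x)^p\omega^p .
\]

Suppose instead $x\in X$, $y\notin X$ and $|y|<|x|/2$. Then, by convexity,
\[
Z_\lambda\le p|D\phi_\lambda|^{p-1}z_\lambda(x)\le C\,\Gamma(y)^{p-1}\Gamma(x).
\]

Integrating $\Gamma(x)^p\omega^p$ and $\Gamma(y)^{p-1}\Gamma(x)$ against $|x-y|^{-N-ps}dy$ over the respective regions gives at most $C|x|^{-N-\beta}$. This is integrable on $X$, so the claim is proved.

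\smallskip\noindent\emph{Step 3: passing to the limit.} By Step 2 and \eqref{lat2}, $w_\lambda-z_\lambda\in W^{s,p}_0(\Omega)$. Then \eqref{breg} and \eqref{min} give
\[
(p-1)\cL(f_\lambda)\le\iint Z_\lambda\,d\mu+p\int f_\lambda z_\lambda\,dx .
\]
The last integral is at most $C_0\int_Xf_\lambda\Gamma\,dx$, which tends to $0$ by \eqref{model} and dominated convergence. Moreover $Z_\lambda\to Z_0$ a.e., where
\[
Z_0=|D\phi_0|^p-|D(\phi_0+z_0)|^p,\qquad\phi_0=(1+2\delta)v,\qquad z_0=(\Gamma-\phi_0)_+ .
\]
Step 2 and Fatou's lemma yield $(p-1)\limsup\cL(f_\lambda)\le\iint Z_0\,d\mu$.

\smallskip\noindent\emph{Step 4: the limit integral.} With $\Psi=(1+2\delta)\Gamma$, we have
\begin{equation}\label{Z0}
\begin{split}
Z_0&=b(D\Psi,D\phi_0)-b(D\Psi,D\phi_0+Dz_0)-pJ(D\Psi)Dz_0\\
&\le(1+2\delta)^p\,b(D\Gamma,Dv)-pJ(D\Psi)Dz_0 .
\end{split}
\end{equation}
Let $Q_\eta=\{(x,y):|\log(|x|/|y|)|>\eta\}$. For fixed $x\neq0$, consider
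\[
\int_{\{y:\,(x,y)\in Q_\eta\}}\frac{J(\Gamma(x)-\Gamma(y))}{|x-y|^{N+ps}}\,dy .
\]
The integral of the absolute value equals $C_\eta|x|^{-N}$. As in \cite{FS,BMS}, we use the inversion $\tilde y=|x|^2y/|y|^2$, which preserves the region of integration. With $\varrho=|y|/|x|$,
\[
\Gamma(x)-\Gamma(\tilde y)=-\varrho^\beta(\Gamma(x)-\Gamma(y)),\qquad|x-\tilde y|=\varrho^{-1}|x-y|,\qquad d\tilde y=\varrho^{-2N}dy .
\]
The integral thus equals its own negative, and so it vanishes.

Since $\int z_0|x|^{-N}dx\le\gamma\int_X|x|^{-N-\beta}dx<\infty$, Fubini's theorem gives $\iint_{Q_\eta}J(D\Psi)Dz_0\,d\mu=0$. We integrate \eqref{Z0} over $Q_\eta$ and let $\eta\downarrow0$, which is allowed because $(Z_0)_+\in L^1(\mu)$. This gives $\iint Z_0\,d\mu\le(1+2\delta)^p\cB(\Gamma,v)$, and \eqref{goal} follows.
\end{proof}

To prove \eqref{regpart}, we adapt the oscillation argument of Silvestre \cite{Si}, using functions of $w_\lambda$ as barriers. Suppose $0\in\Omega$, fix $U\in\cU$, and write
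\[
f=f_\lambda,\qquad w=w_\lambda,\qquad v=v_{f_\lambda},\qquad h=w-v .
\]
By \eqref{comp} and \eqref{model}, $0\le h\le L$ with $L$ independent of $\lambda$. There is $c_0>0$ with $w\ge c_0\Gamma$ on $\{|x|\ge\lambda\}$. We fix $K\ge8$ with $(K/4)^\beta\ge6C_0/c_0$. Proposition \ref{holder} with some $\kappa>s$, together with \eqref{model}, gives
\begin{equation}\label{loc}
\int_{|y-x|<|x|/2}\frac{|Dw|^p\,dy}{|x-y|^{N+ps}}\le C|x|^{-N-\beta}\qquad\text{for }x\ne0,\text{ uniformly in }\lambda .
\end{equation}

\begin{lemma}\label{growth}
There are $\rho_0>0$ and $c_1\in(0,1)$, independent of $\lambda$, with the following property. Let $K\lambda\le\rho\le\rho_0$, $0<\omega\le L$, and $g=e(h-h_0)$ with $e=\pm1$ and $h_0\in\R$. Assume that $g\ge0$ in $B_\rho$, that $g\ge\omega/2$ on at least half of $B_\rho\setminus B_{\rho/2}$, and that
\[
\rho^{ps}\int g_-(y)|y|^{-N-ps}dy\le c_1\omega .
\]
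Then $g\ge c_1\omega$ a.e. in $B_{\rho/K}$.
\end{lemma}

\begin{proof}
Let $k=2C_0\gamma(\rho/4)^{-\beta}$. Then $w\le k/2$ outside $B_{\rho/4}$ and $w\ge3k$ in $B_{\rho/K}$. Choose $\rho_0$ so that $B_{\rho_0}\subset\Omega$ and $k\ge8L$ for $\rho\le\rho_0$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$ and $\theta'\le2$. Put $\ell=c_1\omega$ and
\[
\psi=\ell\,\theta(w/k),\qquad \Phi(t)=t-e\ell\,\theta(t/k),\qquad z=\Phi(w)=w-e\psi .
\]
Note that $|\Phi'-1|\le2\ell/k\le1/4$ and $|\Phi''|\le C\ell/k^2$.

Let $\varphi=(\psi-g)_+$ in $B_\rho$ and $\varphi=0$ elsewhere. It is bounded and vanishes outside $\{w>k\}\subset B_{\rho/4}$. It is the product of $(\psi-g)_+$ and a smooth cut-off, so $\varphi\in W^{s,p}_0(\Omega)$. We shall prove that $\varphi=0$, which is enough because $\psi=\ell$ in $B_{\rho/K}$. Consider
\[
I=e\iint\big(J(Dv)-J(Dz)\big)D\varphi\,d\mu,\qquad T=\rho^{-ps}\int w^{p-2}\varphi\,dx .
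\]

\smallskip\noindent\emph{Lower bound for $I$.} Since $e(Dv-Dz)=D(\psi-g)$, the integrand is nonnegative on $B_{\rho/2}\times B_{\rho/2}$. If $\varphi(x)>0$ and $|y|\ge\rho/2$, then $Dv$ and $Dz$ lie in $[w(x)/4,2w(x)]$, and $D(\psi-g)\ge g(y)$. The mean value theorem gives
\[
e\big(J(Dv)-J(Dz)\big)\ge w(x)^{p-2}\big(c\,g_+(y)-Cg_-(y)\big).
\]
Here $|x-y|$ is comparable to $|y|$, so the assumptions on $g$ imply $I\ge(c-Cc_1)\,\omega T$.

\smallskip\noindent\emph{Upper bound for $I$.} Let $Q(x)=\Phi'(w(x))^{p-1}$ and $P(x,y)=(Dz/Dw)^{p-1}$, with $P=Q(x)$ where $Dw=0$. Then $J(Dz)=PJ(Dw)$, and
\[
PD\varphi=D(Q\varphi)+(P-Q(x))\varphi(x)-(P-Q(y))\varphi(y).
\]
Using the equations of $v$ and $w$, we obtain $I=e\int\varphi H\,dx$, where
\[
H(x)=(1-Q(x))f(x)-2\int\frac{J(Dw)\,(P-Q(x))}{|x-y|^{N+ps}}\,dy .
\]
All integrals converge absolutely, since $|P-Q(x)|\le C\ell k^{-1}\min\{1,|Dw|/k\}$. We claim that $|H|\le C\ell\rho^{-ps}w^{p-2}$ on $\{w>k\}$.

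If $|x|\ge\rho/(2K)$, then $w(x)$ and $k$ are comparable to $\rho^{-\beta}$. We use \eqref{loc} for $|y-x|<|x|/2$, and \eqref{model} for the rest of the integral and for $f$. This gives
\[
|H(x)|\le C\ell\big(k^{-1}\rho^{-N}+k^{-2}\rho^{-N-\beta}\big)\le C\ell k^{p-2}\rho^{-ps}.
\]
If $|x|<\rho/(2K)$, then $w(x)\ge3k$ and $Q(x)=1$. Moreover $P=1$ unless $w(y)<2k$. In the latter case $|y|\ge\rho/K$, $w(x)/3\le Dw\le w(x)$ and $|P-1|\le C\ell/w(x)$. The claim follows again.

Thus $I\le Cc_1\omega T$. For $c_1$ small, the two bounds force $T=0$, that is $\varphi=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{green}.} We may take $\xi=0$. The lower bound in \eqref{bounds} is Lemma \ref{hardy} with $\delta=1$, because $\Omega^c\subset X$ up to a null set. The upper bound follows from Proposition \ref{limit}, since \eqref{comp} gives $\cL(f_\lambda)\le\sup_{\Omega^c}w_\lambda$.

Let $\cR(0)<\infty$. By Lemma \ref{liminf} and Proposition \ref{limit}, $v_{f_\lambda}$ converges a.e., along a sequence, to a minimizer $G_0$. By strict convexity two minimizers differ by a constant, and this is zero because both vanish in $\Omega^c$. If $0\in\Omega$, Lemma \ref{compact} gives $\Lap G_0=\delta_0$ in $\Omega$.

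It remains to prove \eqref{regpart}. Choose $\tau\in(0,ps)$ so small that
\[
K^{-\tau}\ge1-c_1,\qquad\int_{|y|>1}\big((K|y|)^\tau-1\big)|y|^{-N-ps}dy\le c_1 .
\]
Set $\rho_j=K^{-j}\rho_0$ and $\omega_j=K^{-j\tau}L$. As long as $\rho_j\ge\lambda$, we construct nested closed intervals $I_j$ of length $\omega_j$, starting from $I_0=[0,L]$, such that $h\in I_j$ a.e. in $B_{\rho_j}$.

Suppose that $I_0,\dots,I_j$ are given and $\rho_{j+1}\ge\lambda$. One of the functions $h-\min I_j$ and $\max I_j-h$, call it $g$, is at least $\omega_j/2$ on half of $B_{\rho_j}\setminus B_{\rho_j/2}$. We have $g\ge0$ in $B_{\rho_j}$. Since the intervals are nested,
\[
g_-(y)\le\omega_j\big((K|y|/\rho_j)^\tau-1\big)\qquad\text{for }|y|\ge\rho_j .
\]
Lemma \ref{growth} gives $g\ge c_1\omega_j$ in $B_{\rho_{j+1}}$, and this provides $I_{j+1}$.

Recalling that $\cL(f_\lambda)=\int f_\lambda h\,dx$ and $|f_\lambda|_1=1$, we deduce that
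\[
|h-\cL(f_\lambda)|\le\omega_j+L\int_{B_{\rho_j}^c}f_\lambda\,dx\qquad\text{a.e. in }B_{\rho_j}.
\]
Letting $\lambda\downarrow0$ gives $|\Gamma-G_0-\cR(0)|\le\omega_j$ a.e. in $B_{\rho_j}$ for every $j$. Together with $0\le\Gamma-G_0\le L$, this is \eqref{regpart}.\qed

\section{Limiting behaviour as $\eps\to0$}

By \eqref{bounds}, $0<\cR_*<\infty$. We measure the excess of energy by
\[
\Theta_\eps=\frac{p^*-p}{(p-1)\eps}\log\frac{E_\eps}E+\log\frac{E\eps}{p^*} .
\]

\begin{lemma}\label{upper}
We have $\limsup_{\eps\downarrow0}\Theta_\eps\le1+\log\cR_*+p'\sigma_*$, and $E_\eps\to E$.
\end{lemma}

\begin{proof}
Fix $U\in\cU$ and $\xi\in\overline\Omega$ with $\cR(\xi)<\infty$. Let $m=a(U)\lambda^{(N-ps)/p}$, where $\lambda$ is chosen so that
\[
t:=m^{p'}=\frac{E\eps}{p^*\cR(\xi)} .
\]
The source $g=mf_\lambda(\cdot-\xi)$ has the potential $w_g=\lambda^{-(N-ps)/p}U((\cdot-\xi)/\lambda)$. Thus $g=w_g^{p^*-1}$ and $[w_g]^p=E$. By Proposition \ref{limit},
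\[
[v_g]^p=E-t\,\cL(f_\lambda(\cdot-\xi))=E\big(1-\eps/p^*+o(\eps)\big).
\]
On the other hand $[v_g]^p=\int gv_g\le|g|_{q'}\cS_q^{-1/p}[v_g]$, so that
\begin{equation}\label{dual}
[v_g]^p\le|g|_{q'}^{p'}\,E_\eps^{-\frac{q-p}{q(p-1)}} .
\end{equation}
With $\kappa=\eps/(q-1)$ we have $(p^*-1)q'=p^*+\kappa$. Hence
\[
\log\int g^{q'}dx=\kappa\log\frac{a(U)}m+\log\int U^{p^*+\kappa}dx=\log E+\kappa\big(\sigma(U)-\log m+o(1)\big).
\]
We take logarithms in \eqref{dual} and use $p'/q'-1=\frac{q-p}{q(p-1)}$. This gives
\[
\frac{q-p}{p-1}\log\frac{E_\eps}E\le\eps\big(1+p'\sigma(U)-\log t+o(1)\big).
\]
The right-hand side is $O(\eps|\log\eps|)$, so $q$ may be replaced by $p^*$ on the left. Thus $\limsup\Theta_\eps\le1+\log\cR(\xi)+p'\sigma(U)$, and we take the infimum over $\xi$ and $U$.

In particular $\limsup E_\eps\le E$. H\"older's inequality gives $\cS_q\ge\cS|\Omega|^{-p\eps/(qp^*)}$, hence $\liminf E_\eps\ge E$.
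\end{proof}

Now let $\eps_n\downarrow0$, and write $u_n=u_{\eps_n}$, $E_n=E_{\eps_n}$ and $q=p^*-\eps_n$. For points $x_n$ to be chosen, set
\[
M_n=|u_n|_\infty,\qquad\lambda_n=M_n^{-\frac{q-p}{ps}},\qquad\tilde u_n=M_n^{-1}u_n(x_n+\lambda_n\,\cdot).
\]

\begin{lemma}\label{blowup}
Along a subsequence, there are $x_n\to\bar x\in\overline\Omega$ and $U\in\cU$ such that $\tilde u_n\to U$ a.e., in $\cD$, and in $L^r(\R^N)$ for every finite $r>N/\beta$. Moreover $\lambda_n\to0$, $M_n^{\eps_n}\to1$ and $M_n^q\lambda_n^N\to1$.
\end{lemma}

\begin{proof}
The function $\tilde u_n$ solves \eqref{prob} in $\Omega_n=(\Omega-x_n)/\lambda_n$, with $|\tilde u_n|_\infty=1$ and
\begin{equation}\label{scaled}
[\tilde u_n]^p=|\tilde u_n|_q^q=\frac{E_n}{M_n^q\lambda_n^N},\qquad M_n^q\lambda_n^N=M_n^{\eps_n(N-ps)/ps}.
\end{equation}
Since $E_n\le M_n^q|\Omega|$, the numbers $M_n$ are bounded away from zero. Hence $\tilde u_n$ is bounded in $\cD$. It is also a minimizing sequence for $\cS$, because the Sobolev quotient is scale invariant and $[u_n]^p/|u_n|_{p^*}^p\le\cS_q|\Omega|^{p\eps_n/(qp^*)}\to\cS$.

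\smallskip\noindent\emph{Convergence in $\cD$.} We first exclude vanishing, by an argument going back to Lieb \cite{L}. Tile $\R^N$ with unit cubes $Q$, and let $\alpha_Q=|Q\cap\{\tilde u_n>1/2\}|$. The functions $g_n=(\tilde u_n-1/4)_+$ are bounded in $W^{s,p}(\R^N)$, and the Sobolev inequality on $Q$ gives $\alpha_Q^{p/p^*}\le C\|g_n\|^p_{W^{s,p}(Q)}$. By Lemma \ref{apriori},
\[
c\le\sum_Q\alpha_Q\le C\sup_Q\alpha_Q^{1-p/p^*}.
\]
We can therefore choose $x_n$ so that a subsequence of $\tilde u_n$ converges, weakly and a.e., to some $U\ne0$.

The Brezis--Lieb lemma \cite{BL}, applied in $L^p(\mu)$ and in $L^{p^*}$, gives
\[
[U]^p+[\tilde u_n-U]^p=\cS\big(|U|_{p^*}^{p^*}+|\tilde u_n-U|_{p^*}^{p^*}\big)^{p/p^*}+o(1).
\]
By the Sobolev inequality and the strict subadditivity of $t^{p/p^*}$, we get $\tilde u_n\to U$ in $\cD$, and $U$ is an extremal. After shifting $x_n$ by $O(\lambda_n)$, $U$ is radial about the origin. The last assertion of Lemma \ref{apriori} gives $|U|_\infty=1$.

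Since $U>0$ everywhere, we have $|\Omega_n|\to\infty$, that is $\lambda_n\to0$. For the same reason $\dist(x_n,\Omega)\to0$, so we may assume $x_n\to\bar x\in\overline\Omega$. By \eqref{scaled} and $[U]>0$, the sequence $M_n^{\eps_n}$ is bounded, and hence so is $|\Omega_n|^{\eps_n}$.

\smallskip\noindent\emph{Convergence in $L^r$.} Let $t\in(0,1)$, so that $r=(t+p-1)p^*/p$ is an arbitrary number in $(N/\beta,p^*)$. By \eqref{power} and H\"older's inequality,
\[
|\tilde u_n|_r^{t+p-1}\le C_t|B_R|+C_t\Big(\int_{B_R^c}\tilde u_n^{(q-p)N/ps}dx\Big)^{ps/N}|\tilde u_n|_r^{t+p-1}.
\]
With $\kappa_n=\eps_n/(p^*-p)$, the integral is at most $\big(\int_{B_R^c}\tilde u_n^{p^*}\big)^{1-\kappa_n}|\Omega_n|^{\kappa_n}$. This is small for large $R$, uniformly in large $n$, so the last term can be absorbed. Thus $\tilde u_n$ is bounded in $L^r$. Interpolation with the convergence in $L^{p^*}$ and the bound $\tilde u_n\le1$ gives convergence in $L^r$ for all finite $r>N/\beta$.

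In particular $|\tilde u_n|_q^q\to|U|_{p^*}^{p^*}$, so that $[U]^p=|U|_{p^*}^{p^*}$. As $U$ is an extremal, this means that $U\in\cU$ and $[U]^p=E$. The remaining limits follow from \eqref{scaled}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Take a subsequence as in Lemma \ref{blowup}. Then (4) holds, and (1) follows by scaling back, because $M_n^{\eps_n}\to1$. Set
\[
m_n=\int u_n^{q-1}dx,\qquad t_n=m_n^{p'},\qquad f_n=u_n^{q-1}/m_n,\qquad\cL_n=\cL(f_n).
\]
For a fixed $r\in(N/\beta,p^*-1)$ and large $n$, the functions $\tilde u_n^r$ dominate $\tilde u_n^{q-1}$ and converge in $L^1$. Hence $\tilde u_n^{q-1}\to U^{p^*-1}$ in $L^1$, and therefore
\begin{equation}\label{mM}
m_nM_n\to a(U),\qquad|f_n-f_{\lambda_n}(\cdot-x_n)|_1\to0 .
\end{equation}
In particular $t_n\to0$. By Lemma \ref{liminf},
\begin{equation}\label{Ln}
\liminf\cL_n\ge\cR(\bar x)\ge\cR_*>0 .
\end{equation}

The potential of $u_n^{q-1}$ in $\Omega$ is $u_n$, so its potential $W_n$ in $\R^N$ has energy $E_n+t_n\cL_n$. The Sobolev inequality gives $[W_n]^p=\int u_n^{q-1}W_n\le\cS^{-1/p}|u_n^{q-1}|_{(p^*)'}[W_n]$. With $\kappa=\eps_n/(p^*-1)$, this reads
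\begin{equation}\label{key}
E_n+t_n\cL_n\le\cS^{-\frac1{p-1}}\Big(\int u_n^{q-\kappa}dx\Big)^{p'/(p^*)'} .
\end{equation}
For large $n$ we have $0\le\kappa^{-1}(\tilde u_n^{q-\kappa}-\tilde u_n^q)\le C\tilde u_n^r$, and this quotient tends a.e. to $-U^{p^*}\log U$. Using also \eqref{mM}, we find
\[
\log\int u_n^{q-\kappa}dx=\log\Big(E_nM_n^{-\kappa}\,\frac{\int\tilde u_n^{q-\kappa}}{\int\tilde u_n^q}\Big)=\log E_n-\kappa\big(\sigma(U)-\log m_n+o(1)\big).
\]
We take logarithms in \eqref{key} and use $\frac{p'}{(p^*)'}-1=\frac{p^*-p}{p^*(p-1)}$ and $\cS=E^{(p^*-p)/p^*}$. The result is
\[
\frac{p^*-p}{p-1}\log\frac{E_n}E\ge p^*\log\Big(1+\frac{t_n\cL_n}{E_n}\Big)+\eps_n\big(p'\sigma(U)-\log t_n+o(1)\big).
\]
Since $E_n\to E$ and $t_n\to0$, this first shows that $t_n\cL_n\to0$. In terms of $\zeta_n=p^*t_n\cL_n/(E\eps_n)$, it then becomes
\begin{equation}\label{lower}
\Theta_{\eps_n}\ge(1+o(1))\zeta_n-\log\zeta_n+\log\cL_n+p'\sigma(U)+o(1).
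\end{equation}
By Lemma \ref{upper} and \eqref{Ln}, $\zeta_n$ stays in a compact subset of $(0,\infty)$, and
\[
(\zeta_n-1-\log\zeta_n)+\log\frac{\cL_n}{\cR_*}+p'\big(\sigma(U)-\sigma_*\big)\le o(1).
\]
Each of the three terms has a nonnegative lower limit. Therefore
\[
\zeta_n\to1,\qquad\cL_n\to\cR(\bar x)=\cR_*,\qquad\sigma(U)=\sigma_* ,
\]
and both infima are attained.

By \eqref{lower} and Lemma \ref{upper}, $\Theta_{\eps_n}\to1+\log\cR_*+p'\sigma_*$. Also $t_n/\eps_n\to E/(p^*\cR_*)$. These two limits do not depend on the subsequence, which proves \eqref{energy} and \eqref{mass}. Item (2) follows from \eqref{mass} and \eqref{mM}.

Finally, $u_n=t_n^{1/p}v_{f_n}$. By Lemmas \ref{compact} and \ref{liminf}, a subsequence of $v_{f_n}$ converges, a.e. and in $L^r(\Omega)$ for $0<r<N/\beta$, to an admissible $v$ with $\cB(\Gamma_{\bar x},v)\le(p-1)\cR(\bar x)$. Thus $v=G_{\bar x}$, and (3) is proved.\qed

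\medskip
\noindent\emph{Proof of Theorem \ref{inner}.} Under the first assumption, \eqref{bounds} gives $\cR=\infty$ on $\partial\Omega$, while $\cR(\bar x)<\infty$. For the second statement, let $\xi\in\partial\Omega$ be a point nearest to $\bar x$, and let $r>|\bar x-\xi|$. Since $B_r(\xi)\subset B_{2r}(\bar x)$, the bounds \eqref{bounds} give
\[
c\,\vartheta r^N(2r)^{-N-\beta}\le\cR(\bar x)=\cR_*\le\gamma r_\Omega^{-\beta}.
\]
We conclude by letting $r\downarrow|\bar x-\xi|$.\qed

\section{The case $p=2$}

Here $\beta=N-2s$ and $\cB(w,v)=[w-v]^2$.

\medskip
\noindent\emph{Proof of Theorem \ref{annuli}.} By Theorem \ref{inner}, $\bar x\in\Omega$. Let $\varrho=\sqrt{r_1r_2}$. The inversion $x^*=\varrho^2x/|x|^2$ maps $\Omega$ onto itself, and it is classical that the Kelvin transform $h^*(x)=(\varrho/|x|)^\beta h(x^*)$ is an isometry of $\cD$.

Let $\xi\in\Omega$ and $h=\Gamma_\xi-G_\xi$. This function is bounded, satisfies $0\le h\le\Gamma_\xi$, and has $[h]^2=\cR(\xi)$. Hence $h\in\cD$. From $|x^*-\xi|=|\xi||x-\xi^*|/|x|$ we get $(\Gamma_\xi)^*=(\varrho/|\xi|)^\beta\Gamma_{\xi^*}$. It follows that $(|\xi|/\varrho)^\beta(G_\xi)^*$ is admissible for $\cR(\xi^*)$, and so
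\[
\cR(\xi^*)\le(|\xi|/\varrho)^{2\beta}[h^*]^2=(|\xi|/\varrho)^{2\beta}\,\cR(\xi).
\]
No point with $|\xi|<\varrho$ can therefore minimize $\cR$, and Theorem \ref{main} gives $|\bar x|\ge\varrho$.\qed

\end{document}
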